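# A Non-Aging Window Between Two Miscibility Gaps in Ternary Ge$_x$P$_x$S$_{1-2x}$ Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Calorimetry on Ge$_x$P$_x$S$_{1-2x}$ glasses shows a range of compositions that do not age, flanked by floppy and stressed-rigid compositions that do. We prove that this pattern occurs in a three-dimensional bond-bending network with the valences of Ge, P and S, at positive temperature and on every 3-edge-connected periodic skeleton. Each redundant constraint costs an energy, and chain sulfur atoms attract one another weakly over a long range. Rigidity then splits one miscibility gap into two. Between the gaps the enthalpy is constant for all waiting times, under any dynamics that preserves equilibrium. At strong coupling the window is $2/(15+2c)<x<2/15$, where $c$ counts the S atoms per Ge–P pair that can be held without changing the constraints on the backbone. The window narrows as the tendency to segregate grows. Its upper edge agrees with the measured 0.135(5). The measured lower edge, 0.090(5), is not reproduced with terminal P=S bonds alone, and no fully polymerized network of the observed units can be isostatic there.

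# 1. Introduction

Some covalent glasses barely change when they are stored. They lie in the reversibility windows first mapped in Si–Se glasses [1]. Vempati and Boolchand [2] found such a window in Ge$_x$P$_x$S$_{1-2x}$ at $0.090(5)<x<0.135(5)$. The non-reversing enthalpy is almost zero inside it, and grows with waiting time on both sides. They attributed the window to isostatic local structures, and its narrowness relative to the selenides [3] to molecular segregation.

The constraint theory of Phillips [4] and Thorpe [5] singles out one composition. A finite range emerges when the network avoids stress, as shown by simulations [6,7], by cluster agglomeration [8] and on random graphs [9]. An oscillator model gives a minimum of the enthalpy change near the threshold [10]. The closest work to ours is that of Yan [11], who argued that vibrational entropy separates a network into floppy and rigid regions, and that stress energy restores a homogeneous phase between two heterogeneous ones. That picture rests on approximations and lattice simulations. Demixing on the stressed side was also anticipated in [8]. None of these works proves that aging vanishes on an interval and is present on both sides of it.

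Here we give such a proof for a three-dimensional Ge–P–S network, with floppy modes and redundant constraints counted exactly. We locate both edges, determine how they move with the segregation tendency, and estimate the enthalpy released outside. The main step is to show that rigidity suppresses composition fluctuations on every skeleton. The work is theoretical, and all measured values are quoted from the literature.

# 2. Model and Results

## 2.1. Network construction

The *skeleton* is a three-periodic graph with no edge from a node to itself. Its nodes are 4-fold Ge and 3-fold P in equal numbers, and its edges are sulfur bridges. We assume only that every finite nonempty set of nodes is joined to the rest by at least three bridges. The unit cell may be arbitrarily large and contains $\nu$ Ge–P pairs. We take $L^3$ cells with periodic boundaries, so there are $n=\nu L^3$ pairs and $7n/2$ bridges.

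Each bridge contains one S atom and four optional sites, each of which can insert one more S atom into the chain. A bridge thus holds $k=1,\dots,5$ atoms.

Sulfur can also occupy a periodic family of *spectator* sites, which do not change the constraints on the backbone. Site $i$ is empty ($\eta_i=0$) or holds $\kappa_i$ atoms ($\eta_i=1$) with binding energy $b_i$. Every P has one such site with $\kappa=1$. Filling it turns a pyramid P(S$_{1/2}$)$_3$ into a quasi-tetrahedron S=P(S$_{1/2}$)$_3$, which adds three degrees of freedom and three independent constraints [12]. Voids that hold an S$_8$ ring ($\kappa=8$) may be included. Let $c\ge1$ be the total spectator capacity, in atoms per pair.

The backbone carries generic bond-stretching and bond-bending constraints. Let $F$ be its number of zero modes and $R$ its number of redundant constraints. The molecular theorem [13,14] states that, when all atoms have at least two bonds, $F$ is the maximum over partitions of the atoms of

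$$6\,(\text{number of parts})-5\,(\text{number of bonds between parts}).$$

Fix the partition of the cations and optimize over the S atoms. A bridge then contributes $k-5$ if its ends lie in different parts, and 0 otherwise. It therefore acts as $5-k$ bars between rigid bodies, one for each *empty* optional site.

Let $E$ be the set of all $14n$ possible bars, and $A\subseteq E$ the set of those present. Let rk be the rank in the union of six copies of the graphic matroid on $E$. The matroid union formula [15] and Maxwell's count give

$$F=12n-\operatorname{rk}A,\qquad R=|A|-\operatorname{rk}A,\qquad M:=F-R=12n-|A|. \tag{1}$$

Thus $M$ is the excess of chain sulfur over the isostatic amount.

For $A=E$ we have $F=O(L^2)$. To see this, delete the $O(L^2)$ bridges that wrap around the torus. Each part of any partition is left by at least three bridges of the infinite skeleton, so $6(\text{parts})-4(\text{crossing bridges})=O(L^2)$.

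The sulfur content is fixed by $M+\sum_i\kappa_i\eta_i=\lfloor nu\rfloor$. In terms of composition,

$$x=\frac1{7.5+u},\qquad -2<u<12+c. \tag{2}$$

## 2.2. Energy and thermal history

Assign the bridges periodically to cells. Let $m_y$ be the number of filled optional sites per pair, minus 2, in the cube of $\ell^3$ cells with corner $y$. The average of $m_y$ over $y$ is $M/n$. In units of $k_BT$ the enthalpy is

$$H=\varepsilon R-\sum_i b_i\eta_i-\frac{J\nu}{2}\sum_y m_y^2,\qquad \varepsilon,J>0. \tag{3}$$

The first term is the stress energy of [9]. The last is, up to one-body and constant terms, a pair attraction of range $\ell$ between chain S atoms. It represents their tendency to segregate. All limits are taken as $L\to\infty$ through multiples of $\ell$, followed by $\ell\to\infty$.

Let $\pi_{\rm eq}$ be the Gibbs distribution at fixed $u$, with partition function $Z$. The *as-quenched glass* $\pi_0$ is locally equilibrated but still homogeneous. It is $\pi_{\rm eq}$ conditioned on

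$$L^{-3}\sum_y(m_y-M/n)^2\le1/\ell, \tag{4}$$

and has partition function $Z_0$. It may then evolve by any Markov dynamics that conserves sulfur and leaves $\pi_{\rm eq}$ invariant. The free energy per pair dissipated on reaching equilibrium is

$$\Delta G(u)=\lim n^{-1}\ln(Z/Z_0).$$

We say that $u$ *ages* if $\Delta G(u)>0$. We call $u$ *non-aging* if $\Delta G(u)=0$ and the change in $\langle H\rangle/n$ tends to zero uniformly over all waiting times and all such dynamics.

## 2.3. Aging results

Put

$$d=\ln(1+14J),\qquad \psi(\mu)=\frac1\nu\sum_{i\in\text{cell}}\ln\left(1+e^{\kappa_i\mu+b_i}\right).$$

Let $s$ be the entropy per pair of the isostatic backbones, which are the bases of the matroid. We show below that $s$ exists and that $0\le s<5.75$.

**Theorem.** *The following hold on every skeleton.*

*(a) If $\varepsilon>14J+2d+2$, there is an open interval of non-aging compositions. If also $J\ge1$, some compositions on its S-rich side age. If $J\ge6$, some compositions on each side age.*

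*(b) Let $J\ge18$ and $\varepsilon\ge7J+1$. The aging compositions form exactly two open intervals, one ending at $u_-$ and one starting at $u_+>u_-$. Their lengths are within $3/J$ of 2 and 12. Every $u\in(u_-,u_+)$ is non-aging, and there the limits of $\langle F\rangle/n$ and $\langle R\rangle/n$ are at most $14e^{4-J}$ at all times. The edges satisfy $|u_\pm-\psi'(\mu_\pm)|\le14e^{4-J}$, where*

$$\left|\mu_-+\varepsilon-J+\frac s2\right|\le\frac1{2J},\qquad \left|\mu_++6J-\frac s{12}\right|\le\frac1{12J}. \tag{5}$$

*At fixed $\varepsilon$ and $b_i$, both edges move strictly inward as $J$ increases.*

*(c) Suppose in (b) that $12J\le b_i/\kappa_i\le\varepsilon-2J$ for all $i$. Then $|u_-|$ and $|u_+-c|$ are at most $(14+c)e^{4-J}$. Up to this error the window is*

$$\frac{2}{15+2c}<x<\frac2{15}. \tag{6}$$

*Outside it, the enthalpy per pair released on reaching equilibrium is within $(14+c)\ln2$ of*

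$$\frac J2|u|(2-|u|)\quad\text{for }u<0,\qquad \frac J2(u-c)(12+c-u)\quad\text{for }u>c. \tag{7}$$

# 3. Discussion

## 3.1. Evolution of the free energy with composition

### 3.1.1. Composition fluctuations

Demixing is resisted when composition fluctuations are small. Log-concavity of matroid polynomials [16] bounds their variance by a constant per pair, but we need a bound that vanishes near isostaticity. We obtain it from the Bochner identity of Boudou et al. [17]. Related spectral estimates for matroids appear in [18,19], and the grouping of terms into parallel classes is used in [19].

Consider any matroid on a finite set $E$. Give $A$ a probability proportional to $\lambda^{|A|}q^{R(A)}$, with $\lambda>0$ and $0<q\le1$. For $e\notin A$, put $r_e(A)=\lambda q$ if $A$ spans $e$, and $r_e(A)=\lambda$ otherwise. Put $r_e(A)=0$ for $e\in A$. Write $\nabla_eg(A)=g(A+e)-g(A)$.

**Lemma 1.** *For every function $g$,*

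$$\operatorname{Var}g\le\Big\langle\sum_e r_e(\nabla_eg)^2\Big\rangle. \tag{8}$$

*Moreover,*

$$\operatorname{Var}|A|\le|E|\max\left\{\frac{\lambda}{(1+\lambda)^2},\frac{\lambda q}{(1+\lambda q)^2}\right\}. \tag{9}$$

*Proof.* For $e\notin A$, $r_e(A)$ is the ratio of the weights of $A+e$ and $A$. Hence, for any function $\chi$,

$$\Big\langle\sum_{e\in A}\chi(A-e,e)\Big\rangle=\Big\langle\sum_e r_e(A)\chi(A,e)\Big\rangle. \tag{10}$$

Define the irreducible generator

$$\mathcal Lg=\sum_er_e\nabla_eg+\sum_{e\in A}[g(A-e)-g(A)].$$

By (10), $-\langle g\,\mathcal Lh\rangle=\langle\sum_er_e\nabla_eg\nabla_eh\rangle$. For $e\notin A$, direct subtraction gives

$$\begin{aligned}-\nabla_e\mathcal Lg={}&\nabla_eg+\sum_{e'}[r_{e'}(A)-r_{e'}(A+e)]\nabla_{e'}g\\&-\sum_{e'}r_{e'}(A+e)\nabla_e\nabla_{e'}g+\sum_{e'\in A}\nabla_e\nabla_{e'}g(A-e').\end{aligned}$$

Multiply by $r_e\nabla_eg$, sum over $e$ and average. Apply (10) to the last term, and use $r_e(A)r_{e'}(A+e)=r_{e'}(A)r_e(A+e')$. The last two terms then combine into $\langle\sum_{e,e'} r_e(A)r_{e'}(A+e)(\nabla_e\nabla_{e'}g)^2\rangle\ge0$. Therefore

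$$\langle(\mathcal Lg)^2\rangle\ge\Big\langle\sum_er_e(\nabla_eg)^2+\sum_{e,e'}K_{ee'}\nabla_eg\nabla_{e'}g\Big\rangle, \tag{11}$$

where $K_{ee'}=r_e(A)[r_{e'}(A)-r_{e'}(A+e)]$.

Divide $E\setminus A$ into blocks. Each spanned element is its own block. Two unspanned elements $e,e'$ share a block when $A+e$ spans $e'$, which is an equivalence relation by the exchange property. The rate $r_e$ has a single value $r_C$ on each block $C$.

The matrix $K$ is block diagonal. It equals $r_C^2$ on a spanned block and $\lambda^2[qI+(1-q)\mathbf 1\mathbf 1^T]$ on an unspanned one. It is thus positive semidefinite, and (11) shows that every nonzero eigenvalue of $-\mathcal L$ is at least 1. This proves (8).

Now let $g$ solve $-\mathcal Lg=|A|-\langle|A|\rangle$. Put $V=\operatorname{Var}|A|$ and $S_C=\sum_{e\in C}\nabla_eg$. Both $\sum_{e\in C}(\nabla_eg)^2$ and $S_C^2$ are at least $S_C^2/|C|$, so (11) gives

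$$V=\langle(\mathcal Lg)^2\rangle\ge\Big\langle\sum_C(r_C+r_C^2)\frac{S_C^2}{|C|}\Big\rangle.$$

We also have $V=-\langle|A|\,\mathcal Lg\rangle=\langle\sum_Cr_CS_C\rangle$. The Cauchy–Schwarz inequality now yields

$$V\le\Big\langle\sum_{e\notin A}\frac{r_e}{1+r_e}\Big\rangle.$$

Given all other elements, $e$ is absent with probability $1/(1+r)$, where $r=r_e(A-e)$ is $\lambda$ or $\lambda q$. This proves (9). ∎

### 3.1.2. The covalent network alone

We apply Lemma 1 with $\lambda=e^{-t}$ and $q=e^{-\varepsilon}$. Define

$$p(t)=\lim_{L\to\infty} n^{-1}\ln\sum_Ae^{tM-\varepsilon R},\qquad \Lambda(z)=\ln(1+e^z),\qquad \delta(t)=\min(|t|,|t+\varepsilon|).$$

Three straight lines approximate $p$ in the stressed, isostatic and floppy regimes:

$$h_0=-2(t+\varepsilon),\qquad h_1=s,\qquad h_2=12t.$$

Their slopes are $\sigma_0=-2$, $\sigma_1=0$ and $\sigma_2=12$. Put $a_j=p-h_j$.

**Lemma 2.** *The limit $p$ exists, and is the same for tori, cubes and slabs. It is convex and continuously differentiable in $(t,\varepsilon)$. The derivative $p'=\partial_tp$ is Lipschitz, and almost everywhere*

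$$p''(t)\le14e^{-\delta(t)}. \tag{12}$$

*The limiting densities $\rho_R=-\partial_\varepsilon p$ and $\rho_F=p'+\rho_R$ satisfy*

$$0\le\rho_R\le14e^{-t-\varepsilon},\qquad0\le\rho_F\le14e^t. \tag{13}$$

*Finally, every $a_j\ge0$, and*

$$a_0\le14\Lambda(t+\varepsilon),\qquad a_1\le12\Lambda(t)+2\Lambda(-t-\varepsilon),\qquad a_2\le14\Lambda(-t). \tag{14}$$

*Proof.* Cut a region into pieces, and let $R_\alpha$ count the redundant bars of piece $\alpha$ alone. Rank is subadditive, is additive on vertex-disjoint graphs, and changes by at most one per bar. Hence

$$\sum_\alpha R_\alpha\le R\le\sum_\alpha R_\alpha+O(\text{interface area}). \tag{15}$$

Comparison with a tiling by large fixed cubes gives the limit.

By (10), $\langle\sum_e r_e\rangle=\langle|A|\rangle\le14n$. Thus (8) bounds $\operatorname{Var}M$ and $\operatorname{Var}R$ by $14n$. The finite-volume Hessians are uniformly bounded, so $p$ has a Lipschitz gradient. Inequality (9) gives (12).

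The number $R$ is at most the number of $e\in A$ spanned by $A-e$. By (10), its mean is at most $14n\lambda q$. Likewise $F(A)-F(E)$ is at most the number of unspanned bars, whose mean is at most $14n/\lambda$. This gives (13).

The terms $A=E$ and $A=\varnothing$ give $a_0,a_2\ge0$. The inequalities $R\ge-M$ and $R\ge0$ give the upper bounds on $a_0$ and $a_2$.

Summing over bases gives $a_1\ge0$. For the upper bound, extend a maximal independent subset of $A$ to a basis $B$. The weight of $A$ is

$$e^{tF(E)}\,e^{t|B\setminus A|}\,e^{-(t+\varepsilon)|A\setminus B|}.$$

Now sum over all pairs $(B,A)$, using $|B|=12n-O(L^2)$. These two bounds hold along any subsequence defining $s$, and letting $t=-\varepsilon/2\to-\infty$ shows that $s$ is a true limit. ∎

The bound on $a_2$ also gives $s\le\min p\le14\ln(7/6)+2\ln6<5.75$.

### 3.1.3. The weak attraction

Let $f(m)$ on $[-2,12]$ and $w(v)$ on $[0,c]$ be the Legendre transforms of $p$ and $\psi$. Put $\varphi(m)=f(m)-Jm^2/2$, and let $\varphi^{**}$ be its convex envelope. Define

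$$P(\mu)=\max_m[\mu m-\varphi(m)]=\max_t\Omega_\mu(t),\qquad\Omega_\mu(t)=p(t)-\frac{(t-\mu)^2}{2J}. \tag{16}$$

The two forms come from maximizing $tm-f(m)-(t-\mu)^2/2J$ in the two possible orders. Their maximizers correspond through $t=\mu+Jm$ and $m=p'(t)$. We call a maximizing $m$ *stable at $\mu$*.

The next lemma adapts the argument of Lebowitz and Penrose [20] to the nonlocal energy $R$.

**Lemma 3.** *The free energies $G_0=-\lim n^{-1}\ln Z_0$ and $G=-\lim n^{-1}\ln Z$ are*

$$G_0=\min_m[\varphi(m)+w(u-m)],$$

$$G=\min_m[\varphi^{**}(m)+w(u-m)]=\max_\mu[\mu u-P(\mu)-\psi(\mu)].$$

*Proof.* The two expressions for $G$ agree by convex duality.

*Upper bound on $Z_0$.* Under (4), the attraction term has magnitude at most $\frac12Jn[(M/n)^2+1/\ell]$. There are $O(n)$ values of $M$. For each value $M=nm$, the exponential Markov inequality bounds the remaining sum by $\exp\{-n[f(m)+w(u-m)]+o(n)\}$.

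*Lower bound on $Z_0$.* Take $m$ and $v=u-m$ in the interiors of their ranges. Choose $t$ and $\mu$ with $p'(t)=m$ and $\psi'(\mu)=v$. Sample the backbone with weight $e^{tM-\varepsilon R}$, and the spectators independently at chemical potential $\mu$.

By translation invariance all $m_y$ have the same mean, and (8) gives $\operatorname{Var}m_y\le14/(\nu\ell^3)$. For large $\ell$, therefore, the following hold together with probability at least $1/2$: condition (4) with $1/2\ell$ on the right, $M=nm+o(n)$, and a spectator content of $nv+o(n)$.

By convexity the attraction has magnitude at least $JM^2/2n$. Changing $o(n)$ sites restores the exact sulfur content, preserves (4), and costs a factor $e^{o(n)}$. Hence $Z_0\ge\exp\{-n[\varphi(m)+w(v)]-o(n)\}$. Endpoints follow by continuity.

*Lower bound on $Z$.* Make the same construction in two slabs with different values of $m$. By (15) the interfaces cost $O(\ell L^2)$. This replaces $\varphi$ by $\varphi^{**}$.

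*Upper bound on $Z$.* Release the sulfur constraint at chemical potential $\mu$. The attraction is an average over the $\ell^3$ shifted tilings by cubes of side $\ell$. Convexity of the exponential lets us replace it by its value for one tiling. By the left inequality in (15), the sum then factorizes over cubes.

Each cube has at most $14\nu\ell^3+1$ values of $m$. For each of them, write $\mu m+Jm^2/2=tm-(t-\mu)^2/2J$ with $t=\mu+Jm$. Its contribution is then at most $\exp\{\nu\ell^3[P(\mu)+o(1)]\}$. Thus $\lim n^{-1}\ln Z\le P+\psi-\mu u$. ∎

Let $\mu$ be the maximizer in Lemma 3. It is unique because $\psi$ is strictly convex, and it is the value for which $u-\psi'(\mu)$ lies in the convex hull of the stable values. Then

$$\Delta G=\min_m\Big\{[\varphi(m)-\mu m+P(\mu)]+[w(u-m)-\mu(u-m)+\psi(\mu)]\Big\}.$$

Both brackets are nonnegative. The first vanishes only at stable $m$, and the second only at $m=u-\psi'(\mu)$. Therefore

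$$\Delta G(u)=0\iff u-\psi'(\mu)\text{ is stable at }\mu. \tag{17}$$

**Lemma 4.** *If only one $m$ is stable at $\mu$, then $u=m+\psi'(\mu)$ is non-aging. At all times, $\langle F\rangle/n$ and $\langle R\rangle/n$ tend to $\rho_F$ and $\rho_R$ evaluated at $t=\mu+Jm$.*

*Proof.* By (17), $\Delta G=0$. The relative entropy $D$ with respect to $\pi_{\rm eq}$ starts at $\ln(Z/Z_0)$ and cannot increase. Hence $D/n\to0$ uniformly in time.

Multiply $H$ by $\beta$. The convex function $-G(\beta)$ is bounded above by $P+\psi-\mu u$ at the same fixed $\mu$, with equality at $\beta=1$. This bound is differentiable at $\beta=1$, because $p$ is $C^1$ and the maximizer in (16) is unique. So $G$ is differentiable there too.

For any distribution and any real $\alpha$, the Gibbs variational inequality gives

$$\alpha\langle H\rangle\le D+\ln Z(1-\alpha)-\ln Z(1).$$

Divide by $n$, take the limits, and let $\alpha\to0$ from each side. This shows that $\langle H\rangle/n\to G'(1)$ uniformly in time. Varying $\varepsilon$ or the $b_i$ alone gives the limits of $\langle R\rangle/n$ and of the spectator content. These determine $\langle M\rangle/n$ and $\langle F\rangle/n$. ∎

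## 3.2. Elastic phases

By (12), $\Omega_\mu$ is strictly concave on each of the three *branches*

$$B_0=(-\infty,-\varepsilon-d],\qquad B_1=[-\varepsilon+d,-d],\qquad B_2=[d,\infty).$$

They describe stressed-rigid, nearly isostatic and floppy backbones. Under either hypothesis of the Theorem they are nonempty and disjoint.

### 3.2.1. The intermediate phase

Suppose $\varepsilon>14J+2d+2$, and take any $t_*$ with

$$-\varepsilon+2J+d+1<t_*<-12J-d-1.$$

Put $m=p'(t_*)$ and $\mu=t_*-Jm$. By (13), $J|m|<1$. We have

$$\Omega_\mu'(t)=p'(t)-m-(t-t_*)/J.$$

On $B_1$ this is positive for $t<t_*$ and negative for $t>t_*$, by strict concavity. The same signs hold outside $B_1$, because $-2\le p'\le12$.

So $t_*$ is the unique maximizer. As $t_*$ varies, $m+\psi'(\mu)$ sweeps out an open interval. By Lemma 4 this interval is non-aging, which is the first assertion of (a).

### 3.2.2. Floppy and stressed-rigid phases

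Since $p\ge h_j$, we have $P\ge Q_j$ for each $j$, where $Q_j=\max_t[h_j(t)-(t-\mu)^2/2J]$. Explicitly,

$$Q_0=-2(\mu+\varepsilon)+2J,\qquad Q_1=s,\qquad Q_2=12\mu+72J.$$

At a maximizer $t=\mu+Jm$, the inequality $P\ge Q_j$ rearranges to

$$a_j(t)\ge\tfrac12J(m-\sigma_j)^2. \tag{18}$$

Every maximizer therefore satisfies

$$\sqrt{a_0}+\sqrt{a_1}\ge\sqrt{2J},\qquad\sqrt{a_1}+\sqrt{a_2}\ge6\sqrt{2J}. \tag{19}$$

We test these at two points, using (14).

- At $t=0$, $a_1<8.33$ and $a_2<9.71$. The second inequality fails for $J\ge1$.
- At $t=-\varepsilon-3$, $a_0<0.69$ and $a_1<6.11$. The first inequality fails for $J\ge6$.

The set of maximizers has a closed graph and moves monotonically from $-\infty$ to $\infty$ with $\mu$. It must therefore jump across any excluded point. By (17), each jump produces an interval of aging compositions. The two points lie on opposite sides of $B_1$, and this completes (a).

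Now let $J\ge18$ and $\varepsilon\ge7J+1$. We show that all maximizers lie in the interiors of the branches. By (19), a maximizer needs $a_0+a_1\ge J$ and $a_1+a_2\ge36J$.

For $z=t+\varepsilon\in[-d,d]$, we have $a_0=a_1+s+2z$. Then (14) gives

$$a_0+a_1\le s+24\Lambda(d-\varepsilon)+4\ln\big(2\cosh(z/2)\big)<2d+5.8<J.$$

For $|t|\le d$, it gives $a_1+a_2<14d+20<36J$. Both ranges are thus excluded.

Let $t_j(\mu)$ be the unique maximizer on $B_j$, with value $P_j(\mu)$, and put $m_j=(t_j-\mu)/J$. Then $P_j'=m_j$. The differences $P_1-P_0$ and $P_2-P_1$ have derivatives at least $2d/J$. Each has exactly one zero, which we call $\mu_-$ and $\mu_+$ respectively.

On $B_j$, (14) gives $a_j<1/J$, so $P_j\le Q_j+1/J$. Hence $B_1$ alone contains the global maximizer whenever $Q_1>\max(Q_0,Q_2)+1/J$, that is, whenever

$$-\varepsilon+J-\frac s2+\frac1{2J}<\mu<-6J+\frac s{12}-\frac1{12J}.$$

This range is nonempty because $\varepsilon\ge7J+1$. It follows that $\mu_-<\mu_+$. The stable value is unique except at $\mu_\pm$, where there are exactly two.

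By (17) there are exactly two aging intervals, with inner ends

$$u_\pm=m_1(\mu_\pm)+\psi'(\mu_\pm).$$

By (18), a stable value on branch $j$ obeys $|m_j-\sigma_j|\le\sqrt2/J$, which gives the lengths of the intervals. Lemma 4 applies between them.

### 3.2.3. Position of the edges

At $\mu_-$ the branches $B_0$ and $B_1$ are both optimal, so $|Q_0-Q_1|\le1/J$. At $\mu_+$ we similarly have $|Q_1-Q_2|\le1/J$. These are the bounds (5).

In the window, (13) gives $|t-\mu|=J|m|<1$. Together with (5) and $s<5.75$, this yields $\delta(t)\ge J-4$. By (13) again, $\rho_F$, $\rho_R$ and $|m|$ are all at most $14e^{4-J}$.

At an interior maximizer, $\partial P_j/\partial J=m_j^2/2$. Differentiating the coexistence conditions gives

$$\frac{d\mu_-}{dJ}=-\frac{m_0+m_1}2>0,\qquad\frac{d\mu_+}{dJ}=-\frac{m_1+m_2}2<0.$$

Lowering $J$ adds a convex function to $\varphi$, so a stable $m$ remains stable at some $\mu$. The interval $[m_1(\mu_-),m_1(\mu_+)]$ is the set of all stable values with $|m|<1$, and it can therefore only shrink as $J$ grows. Since $\psi'$ is strictly increasing, both edges $u_\pm$ move strictly inward. This proves (b).

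Under the hypothesis of (c), the bounds (5) give $\psi'(\mu_-)\le ce^{1-J}$ and $c-\psi'(\mu_+)\le ce^{1-J}$. This locates the edges, and (2) converts them to (6).

It remains to prove (7). A Gibbs distribution on a finite set has mean energy between the minimum energy and that minimum plus the logarithm of the size of the set. Here that logarithm is at most $(14+c)n\ln2$. So it suffices to compare the minimum energies with and without (4).

These follow from Lemma 3 on multiplying $H$ by $\beta\to\infty$. The bounds $\max(h_0,0,h_2)\le p\le\max(h_0,0,h_2)+14\ln2$ show that $\varphi/\beta$ tends to

$$\varphi_\infty(m)=\varepsilon\max(-m,0)-Jm^2/2.$$

Its convex envelope is piecewise linear, with vertices at $-2$, $0$ and $12$. The limit of $w/\beta$ is piecewise linear, with slopes $-b_i/\kappa_i$.

The hypothesis on $b_i/\kappa_i$ places both minima in Lemma 3 at $m=u$ when $u<0$, and at $m=u-c$ when $u>c$. At those points, the difference between $\varphi_\infty$ and its envelope is (7). The Theorem is proved. ∎

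The stress energy is essential. If $m=0$ is stable, then $P=\min p<5.75$. But

$$P\ge\tfrac67Q_0+\tfrac17Q_2=12J-\tfrac{12}{7}\varepsilon.$$

So for $\varepsilon<7J-4$ the isostatic backbone lies inside a miscibility gap. For $J\ge18$, the stress energy needed to open the isostatic window is thus $7J$ to within a few $k_BT$, on every skeleton.

# 4. Nanoscale Phase Separation and the Measured Window

We interpret the enthalpy released during storage as the aging part of the non-reversing enthalpy. The Theorem then reproduces the three qualitative findings of [2].

First, there is a flat-bottomed window with aging on both sides. The gaps appear because floppy networks, and networks that are stressed throughout, can redistribute sulfur without adding redundant constraints. An isostatic network cannot do so, since enriching one region overconstrains another.

Second, the width of the window comes from the variety of isostatic local structures, as proposed in [2]. Equation (6) makes this quantitative. Across the window the backbone stays isostatic while the spectator sites fill.

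Third, stronger segregation narrows the window from both sides. This is the direction of the change from selenides to sulfides. The model also predicts that an aged glass just outside the window consists mostly of material at the edge composition, with a minority phase whose amount falls to zero at the edge. The S$_8$ signal in [2] does disappear near the lower edge, although the S-rich phase of the model consists of chains.

The upper edge in (6) is $2/15=0.133$. It is independent of the skeleton and of $c$, and agrees with the measured 0.135(5). With P=S sites alone ($c=1$), the lower edge is $2/17=0.118$, well above the measured 0.090(5).

This discrepancy is shared by any isostatic picture built on the units of [2]. A Ge atom carries 7 constraints, a 3-fold P carries 4.5 and a bridging S carries 2. Converting a bridging S into a terminal S on P adds one constraint in total. A glass built from these units therefore has at most $2+8.5x$ constraints per atom, and at least

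$$1-8.5x \tag{20}$$

floppy modes per atom, whatever its ring structure. At $x=0.090$ this is 0.235.

An isostatic backbone at that composition requires 23.5% of the atoms to lie outside it, which corresponds to $c\approx3.6$. Later analysis finds little demixing between $x=0.10$ and $0.18$ [21]. Either the lower part of the window holds more spectator sulfur than has been detected, or it is non-aging without being isostatic. Our results do not decide between these alternatives.

The model has further limits. The attraction is taken in the long-range limit, and the chain degeneracies are those of four optional sites per bridge. Edge-sharing rings are charged their generic stress. The constants in (b) are chosen to cover all skeletons and exceed realistic energies, although (a) gives a window and floppy-side aging already at $J=1$, $\varepsilon=22$. We make no claim about the rate of aging or about the percolation of a rigid cluster.

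# 5. Conclusions

In a three-dimensional Ge–P–S network with stress energy and a weak attraction between chain sulfur atoms, aging vanishes exactly on an interval of compositions and is present on both sides of it. The cause is the suppression of composition fluctuations by rigidity, which Lemma 1 establishes for every skeleton. At strong coupling the window is $2/(15+2c)<x<2/15$, its backbone is isostatic to exponential accuracy, and it narrows as segregation strengthens. This supplies a proven mechanism for the aging pattern observed by Vempati and Boolchand and accounts for their upper edge. Their lower edge remains unexplained quantitatively, and by (20) it cannot mark a fully polymerized isostatic network.
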